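# Tangle compactifications of graphs and matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel proved that every infinite graph is compactified by its $\aleph_0$-tangles, with a totally disconnected remainder. We extend this to all infinite matroids, finitary or not, and determine which remainders occur. They are the same for graphs and for matroids: they are the tangle spaces of special order trees.

Moreover, the tangle compactification of any matroid is that of a graph on its ground set. The division of $\aleph_0$-tangles into ends and ultrafilter tangles therefore carries over to matroids. Both results follow from a structure theorem for submodular connectivity functions.

## Introduction

The ends of a graph $G=(V,E)$ need not compactify it, but its $\aleph_0$-tangles always do. This is the main theorem of Diestel [5], who also showed that the space $\Theta(G)$ of these tangles is totally disconnected, and that each of them is given either by an end or by an ultrafilter on the components of $G-X$ for some finite $X$. We shall omit the inner points of edges, and work with the compact Hausdorff space $K(G)=V\cup\Theta(G)$.

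This theorem leaves open which totally disconnected compact spaces occur as $\Theta(G)$. A second question, raised at the end of [5], is whether the description of tangles by ends and ultrafilters holds for more general structures, and whether it yields ends for matroids. We answer the first question, and we answer the second for a class of connectivity functions that includes those of all matroids.

Let $M$ be a matroid in the sense of [3], on an infinite set $E$. The subsets of $E$ of finite connectivity form a Boolean algebra $\mathcal B(M)$, whose non-principal ultrafilters are the $\aleph_0$-tangles of $M$. They form a space $\Theta(M)$, and Stone duality makes $K(M)=E\cup\Theta(M)$ a compactification of $E$. This much is formal. Our first result describes that compactification.

**Theorem 1.** *Let $M$ be any matroid on an infinite set $E$.*

(i) *There is a connected graph $G$ with vertex set $E$ such that the identity on $E$ extends to a homeomorphism $K(M)\to K(G)$.*

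(ii) *If $E$ is countable, then $G$ can be chosen to be a tree.*

An *order tree* is a poset with a least element in which the predecessors of every element are well-ordered. It is *special* if it is a countable union of antichains. Its *rays* are its non-empty down-closed chains without a last element. We write $\lfloor t\rfloor$ and $\lfloor S\rfloor$ for up-closures.

For an infinite order tree $T$, let $\mathcal B(T)$ be the Boolean algebra generated by the sets $\lfloor t\rfloor$ and by the sets $\lfloor S\rfloor$ in which $S$ is any set of immediate successors of one node. The *tangle space* of $T$ is the space of non-principal ultrafilters of $\mathcal B(T)$. It has one point for every ray of $T$, and one for every non-principal ultrafilter on the set of immediate successors of a node.

**Theorem 2.** *The following are equivalent for a topological space $\Theta$:*

(i) *$\Theta$ is homeomorphic to the tangle space of an infinite graph;*

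(ii) *$\Theta$ is homeomorphic to the tangle space of an infinite matroid;*

(iii) *$\Theta$ is homeomorphic to the tangle space of an infinite special order tree.*

*The matroid in* (ii) *can be chosen to be the finite-cycle matroid of a graph.*

Both theorems rest on a property of nested separations that graphs and matroids turn out to share. We call connectivity functions with this property *steady*; the definition is in Section 1. Let $\mathcal B(G)$ consist of the sets $A\subseteq V$ such that, for some finite $X$, the set $A\setminus X$ is a union of components of $G-X$.

**Theorem 3.** *The following are equivalent for a set $\mathcal B$ of subsets of an infinite set $E$:*

(i) *$\mathcal B$ consists of the sets of finite order of a steady connectivity function on $E$;*

(ii) *$\mathcal B=\mathcal B(T)$ for a special order tree $T$ on $E$;*

(iii) *$\mathcal B=\mathcal B(G)$ for a graph $G$ on $E$, which can be chosen connected.*

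Steadiness cannot be omitted, even for countable $E$ (Example 1.3).

Call a family of disjoint non-empty sets *free* if the union of every subfamily has finite order. Free families take the place of the sets of components in [5].

**Theorem 4.** *Every $\aleph_0$-tangle $x$ of a steady connectivity function, and in particular of a matroid, satisfies exactly one of the following:*

- *There is a sequence in $E$ such that a set of finite order lies in $x$ if and only if it contains almost all terms of the sequence.*
- *There is a non-principal ultrafilter $U$ on a free family such that a set of finite order lies in $x$ if and only if it includes the union of some element of $U$.*

The closest earlier result is the theorem of Kurkofka and Pitz [14] that the end spaces of graphs are the ray spaces of special order trees, from which Pitz [16] derived a topological characterization of end spaces. Theorem 3 extends their representation from the ends to the whole compactification, including its vertices and ultrafilter tangles, and from graphs to matroids.

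Kurkofka and Pitz [12, 13] also compared the tangle compactification with other compactifications. Mar and Boska [15] described $\Theta(G)$ by Stone duality, and Teegen [18] defined tangle compactifications of topological spaces. Nested separations that distinguish infinite tangles were found by Elm and Kurkofka [10] for graphs, up to an equivalence on the ultrafilter tangles, and by Elm and Heine [9] for limit-closed profiles. For tree-decompositions displaying ends and critical vertex sets see [2]. The steadiness of matroids is close in spirit to the results of [1] on nested 2-separations, and to Elm's theorem that matroids have no infinite daisies [8].

Section 1 introduces steady functions and shows that graphs provide examples. Section 2 does the same for matroids. In Section 3 we study free families and ends. Section 4 constructs the tree and proves Theorem 4, and Section 5 completes the proofs of Theorems 1–3. Graphs are simple, and our notation follows [6].

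## 1. Connectivity functions and their tangles

Let $E$ be an infinite set, and let $\mathcal B$ be a Boolean algebra of subsets of $E$ containing the finite ones. Its ultrafilters form the compact, totally disconnected Hausdorff space $K(\mathcal B)$, with basic open sets $\{x\mid A\in x\}$ for $A\in\mathcal B$. We identify the principal ultrafilters with the elements of $E$, which form a dense discrete subspace. The remainder $\Theta(\mathcal B)$ is the Stone space of $\mathcal B$ modulo the finite sets. Recall that a subalgebra on which distinct ultrafilters of $\mathcal B$ have distinct traces is all of $\mathcal B$.

A non-principal ultrafilter of $\mathcal B(G)$ amounts to a compatible choice, for every finite $X\subseteq V$, of an ultrafilter on the components of $G-X$. Hence $K(\mathcal B(G))=K(G)$, by [5, Theorem 2] and the definition of the topology in [5, Section 4].

A *connectivity function* on $E$ is a map $\lambda\colon 2^E\to\mathbb N\cup\{\infty\}$ such that

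- **(C1)** $\lambda(\emptyset)=0$, $\lambda(A)=\lambda(E\setminus A)$ for all $A$, and $\lambda(\{e\})<\infty$ for all $e$;
- **(C2)** $\lambda(A\cap B)+\lambda(A\cup B)\le\lambda(A)+\lambda(B)$ for all $A,B$;
- **(C3)** for every $k\in\mathbb N$, the set $\{A\mid\lambda(A)\le k\}$ is closed in the product space $2^E$.

We call $\lambda(A)$ the *order* of $A$. The function $\lambda$ is *steady* if it also satisfies

- **(C4)** if $X_0\supseteq X_1\supseteq\dots$ and $X=\bigcap_nX_n$ all have the same finite order $k$, then there is an $n_0$ such that $\lambda\big(X\cup(X_n\setminus X_m)\big)\le k$ for all $m\ge n\ge n_0$.

The sets of finite order form a Boolean algebra $\mathcal B(\lambda)$. An *$\aleph_0$-tangle*, or just *tangle*, chooses a big side of every bipartition of $E$ of finite order, so that any three big sides have a common element and no singleton is big. Viewed as sets of big sides, the tangles are exactly the non-principal ultrafilters of $\mathcal B(\lambda)$.

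Symmetry and submodularity give
$$\lambda(A\setminus B)+\lambda(B\setminus A)\le\lambda(A)+\lambda(B).\tag{1}$$
If $A$ is the union of an upward directed family of sets, or the intersection of a downward directed one, then this family converges to $A$ in $2^E$. So (C3) implies:

- **(L1)** If all members of the family have order at most $k$, then so does $A$.
- **(L2)** If $\lambda(A)<\infty$, then eventually all members of the family have order at least $\lambda(A)$.

**Lemma 1.1.** *A finite union of sets of order at most $k$ is a finite disjoint union of such sets.*

**Proof.** If two of the sets meet, then by (1) we can subtract one from the other so that the difference has order at most $k$. The sets shrink within the finite algebra they generate, so this process terminates. $\square$

For a graph $G$ and $A\subseteq V$, let $\mu(A)$ be the least number of vertices that cover all edges of the *cut of $A$*, the set of edges between $A$ and $V\setminus A$. Clearly $\mathcal B(\mu)=\mathcal B(G)$.

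**Lemma 1.2.** *For every infinite graph, $\mu$ is a steady connectivity function.*

**Proof.** (C1) is clear. The number $\mu(A)$ is the least order of a separation $(C,D)$ with $A\subseteq C$ and $V\setminus A\subseteq D$. So (C2) follows by passing from $(C,D)$ and $(C',D')$ to $(C\cap C',D\cup D')$ and $(C\cup C',D\cap D')$.

By König's theorem and compactness, $\mu(A)$ is the supremum of the sizes of the finite matchings in the cut of $A$. Such a matching lies in the cut of every set that agrees with $A$ on its vertices. This gives (C3).

For (C4), fix a matching of size $k$ in the cut of $X$. For all large $n$ its vertices avoid $X_n\setminus X$. It then lies in the cut of $X_n$, and every minimum cover of that cut consists of vertices of the matching. Hence one set $S$ of size $k$ covers the cut of $X_n$ for infinitely many of these large $n$. Let $n_0$ be one of them. Note that $S$ also covers the cut of $X$.

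For $n\ge n_0$ the cut of $X_n$ has a cover avoiding $X_{n_0}\setminus X$, so none of its edges has both ends in that set. Therefore, for $m\ge n\ge n_0$, every edge leaving $X\cup(X_n\setminus X_m)$ leaves $X$ or $X_{n_0}$, and so is covered by $S$. $\square$

**Example 1.3.** For $A\subseteq\mathbb Q$, let $\lambda(A)$ be the supremum, over all finite increasing sequences in $\mathbb Q$, of the number of changes between $A$ and its complement. This is a directed supremum of cut functions of finite paths, and hence a connectivity function.

The algebra $\mathcal B(\lambda)$ contains all Dedekind cuts, so it is uncountable. It has no infinite free family: we could pick a monotone sequence of points from distinct members, and the union of every second of these members would have infinite order.

But if $G$ is countable and $\mathcal B(G)$ has no infinite free family, then $G-X$ has finitely many components for every finite $X$, and $\mathcal B(G)$ is countable. Thus $\mathcal B(\lambda)$ does not come from a graph. $\square$

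## 2. Matroids are steady

Let $M$ be a matroid on $E$. We use the basic theory of minors, duality and closure from [3].

For disjoint $X,Y\subseteq E$, choose a base $I$ of $X$ in $M$ and a base $I'\subseteq I$ of $X$ in $M/Y$, and put
$$\sqcap(X,Y):=|I\setminus I'|\in\mathbb N\cup\{\infty\}.$$
The connectivity of $X$ is $\lambda_M(X):=\sqcap(X,E\setminus X)$. Thus $\sqcap(X,Y)$ is the connectivity of $X$ in $M|(X\cup Y)$. Bruhn and Wollan [4] showed that $\lambda_M$ is well defined, symmetric and submodular, and that $\lambda_M=\lambda_{M^*}$. If $\sqcap(X,Y)=0$, then $(M/Y)|X=M|X$, and no circuit in $X\cup Y$ meets both $X$ and $Y$.

Write $\sqcap(X,Y\mid W)$ for $\sqcap(X,Y)$ computed in $M/W$. Taking nested bases of $X$ in $M$, $M/W$ and $M/(W\cup Y)$ shows that
$$\sqcap(X,W\cup Y)=\sqcap(X,W)+\sqcap(X,Y\mid W).\tag{2}$$
Hence $\sqcap$ is monotone in both arguments, and $\sqcap(X,Y)$ does not change if we add to $Y$ elements outside $X$ that $Y$ spans. Applying (2) in both arguments, we also get
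$$\lambda_M(A)\ge\sqcap(F,F'\mid W)\tag{3}$$
whenever $F\subseteq A$, $F'\subseteq E\setminus A$, and $W$ avoids $F\cup F'$.

**Lemma 2.1.** *$\lambda_M$ is a connectivity function.*

**Proof.** Only (C3) remains to be shown. Let $\lambda_M(A)\ge k$. Choose $I,I'$ as above for $A$ and $E\setminus A$, and a $k$-set $F\subseteq I\setminus I'$. In $M/I'$ the set $F$ is independent and spanned by $E\setminus A$, so $\sqcap(F,E\setminus A\mid I')=k$.

Repeating this in $M/I'$ with the sides exchanged yields a $k$-set $F'\subseteq E\setminus A$ and a set $W$ with $\sqcap(F,F'\mid W)=k$. By (3), every set that agrees with $A$ on $F\cup F'$ has order at least $k$. $\square$

The next lemma is trivial if all circuits are finite. In general, bounded connectivity serves as a substitute for this.

**Lemma 2.2.** *Let $Y_0\supseteq Y_1\supseteq\dots$ have empty intersection, and suppose that the numbers $\sqcap(Y_0\setminus Y_m,Y_m)$ have a finite bound. If $z\notin Y_0$ is spanned by every $Y_m$, then $z$ is spanned by some $Y_0\setminus Y_m$.*

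**Proof.** We may pass to a subsequence. By Ramsey's theorem we may thus assume that $\sqcap(Y_l\setminus Y_n,Y_m)$ has one value for all $l<n<m$, and that $\sqcap(Y_l\setminus Y_m,Y_m)$ has one value for all $l<m$.

Put $P_n:=Y_n\setminus Y_{n+1}$, and $L_n:=Y_1\setminus Y_n$ for $n\ge1$. By (2), our two assumptions give $\sqcap(L_n,Y_{n+1}\mid P_0)=0$ and $\sqcap(P_0\cup L_n,Y_{n+1}\mid P_n)=0$. From now on we work in $N:=M/P_0$, where therefore
$$\sqcap(L_n,Y_{n+1})=0=\sqcap(L_n,Y_{n+1}\mid P_n)\qquad\text{for all }n\ge1.\tag{4}$$
It suffices to show that $z$ is a loop of $N$.

For odd $n$, let $J_n$ be a base of $P_n$ in $N/(L_n\cup P_{n+1})$. By (2) and (4),
$$\sqcap(J_n,Y_{n+2}\mid L_n\cup P_{n+1})\le\sqcap(L_{n+1},Y_{n+2}\mid P_{n+1})=0.$$
So $J_n$ is independent even in $N/(L_n\cup Y_{n+1})$, and hence $\sqcap(L_n,J_n\mid Y_{n+1})=0$. As $Y_{n+1}$ spans $z$, we obtain from (2) and (4) that
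$$\sqcap\big(L_n,\ J_n\cup Y_{n+1}\cup\{z\}\big)=0.\tag{5}$$

Let $S:=\bigcup_{n\text{ odd}}(J_n\cup P_{n+1})$. By induction, $S$ spans every $L_n$. So it spans $Y_1$, and hence $z$. If $z$ is not a loop, it thus lies in a circuit in $S\cup\{z\}$ that meets $L_n$ for some odd $n$. Since $S\subseteq L_n\cup J_n\cup Y_{n+1}$, this circuit contradicts (5). $\square$

**Proposition 2.3.** *For every infinite matroid $M$, the function $\lambda=\lambda_M$ is steady.*

**Proof.** If $E$ is the disjoint union of sets $U,P,W$ of finite order, then expanding $\lambda(W)$ and $\lambda(U)$ by (2) gives
$$\lambda(U\cup P)-\lambda(U)=\sqcap(P,W)-\sqcap(P,U).\tag{6}$$

Let $X_n$ and $X$ be as in (C4). Put $Y_n:=X_n\setminus X$ and $A_n:=E\setminus X_n$. By (6) we have $\sqcap(Y_m,A_m)=\sqcap(Y_m,X)$. This number does not increase with $m$, so we may assume that it has the same value $t$ for all $m$.

Let $I$ be a base of $X$, and let $I'\subseteq I$ be a base of $X$ in $M/Y_0$. Then $Z:=I\setminus I'$ has size $t$. Since $I'$ is independent in $M/Y_m$ and $\sqcap(X,Y_m)=t$, it is also a base of $X$ in $M/Y_m$. In $M':=M/I'$, therefore, $Z$ is independent and spanned by every $Y_m$. Also $M'|Y_0=M|Y_0$.

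By Lemma 2.2, some $Y_0\setminus Y_{n_0}$ spans the finite set $Z$ in $M'$. For $m\ge n\ge n_0$ we obtain
$$\sqcap(A_n,Y_m)\ge\sqcap(Y_0\setminus Y_n,Y_m)=\sqcap_{M'}(Y_0\setminus Y_n,\,Y_m\cup Z)\ge t=\sqcap(A_m,Y_m).$$
With $P:=X_n\setminus X_m$, this means by (2) that $\sqcap(P,Y_m\mid A_n)=0$.

After increasing $n_0$, the same holds in $M^*$. Since $M^*/A_n\backslash X$ is dual to $M/X\backslash A_n$, this says that $\sqcap(P,Y_m\mid X)=0$ in $M$. Now (2) and (6) give
$$\begin{aligned}\lambda(X\cup P)-\lambda(X)&=\sqcap(P,A_n\cup Y_m)-\sqcap(P,X)\\&=\sqcap(P,A_n)-\sqcap(P,X\cup Y_m)\\&=\lambda(X_n)-\lambda(X_m)=0.\qquad\square\end{aligned}$$

## 3. Free families and ends

In this section and the next, $\lambda$ is a fixed steady connectivity function on $E$. We write $\mathcal B=\mathcal B(\lambda)$ and $K=K(\mathcal B)$.

A tangle is an *ultrafilter tangle* if it contains the union of some free family but none of its members. The other tangles are *ends*.

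**Lemma 3.1.** *A tangle that is the limit in $K$ of a sequence in $E$ is an end.*

**Proof.** Otherwise the union of some free family contains almost all terms of the sequence, while each member contains only finitely many. Then the union of a suitable subfamily contains infinitely many terms and misses infinitely many, so the sequence does not converge. $\square$

For graphs, Lemma 3.1 and [5, Theorem 3] show that our ends are the usual ones.

A set $A$ *splits* $Q$ if both $Q\cap A$ and $Q\setminus A$ are non-empty. A free family is *fine* if every $A\in\mathcal B$ splits only finitely many of its members.

Given disjoint sets $O,Y\subseteq E$ and $k\in\mathbb N$, an *$(O,k)$-partition* of $Y$ is one such that $\lambda(O\cup W)\le k$ for every union $W$ of parts, including $W=\emptyset$. By (L1) it is enough to check this for finite unions. Such a partition is free. It is *maximal* if no proper refinement is an $(O,k)$-partition.

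**Lemma 3.2.** *Every $(O,k)$-partition can be refined to a maximal one, and every maximal one is fine.*

**Proof.** Consider a chain of $(O,k)$-partitions and their coarsest common refinement. On any finite set, a given union of parts of this refinement agrees with a union of parts of some partition in the chain. By (C3), the refinement is an $(O,k)$-partition. So Zorn's lemma applies.

Now consider a maximal partition, and $A\in\mathcal B$. For finite unions $W$ of parts let $f(W):=\lambda(A\cup O\cup W)\le\lambda(A)+k$. Choose $W_0$ with $f(W_0)$ maximum. By submodularity, $f$ is non-increasing on the finite unions that include $W_0$. Choose $W_A$ among these with $f(W_A)$ minimum. Then $f$ is constant on the finite unions that include $W_A$.

Let $Q$ be a part outside $W_A\cup W_{E\setminus A}$, and let $W$ be a finite union of other parts. Submodularity for $O\cup W\cup Q$ and $A\cup O\cup W\cup W_A$ gives
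$$\lambda\big(O\cup W\cup(Q\cap A)\big)\le\lambda(O\cup W\cup Q)\le k.$$
The same holds with $Q\setminus A$ in place of $Q\cap A$. By maximality, $A$ does not split $Q$. $\square$

Call $C\in\mathcal B$ *linked* to $x\in K$ if $C\in x$ and no subset of $C$ in $x$ has smaller order than $C$. In that case let
$$\mathcal L(C,x):=\{\,X\in x\mid X\subseteq C,\ \lambda(X)\le\lambda(C)\,\}.$$
All its members have order exactly $\lambda(C)$. By submodularity, it is closed under finite unions and intersections.

**Lemma 3.3.** *Let $C_0$ be linked to $x$, and let $C_0\supseteq C_1\supseteq\dots$ lie in $\mathcal L=\mathcal L(C_0,x)$. If $A\in\mathcal B\setminus x$ avoids $\bigcap_nC_n$, then there is an $n_0$ such that $C_n\setminus(A\cap C_m)\in\mathcal L$ for all $m\ge n\ge n_0$.*

**Proof.** The sets $A\setminus C_n$ increase to $A$, so $\lambda(A\setminus C_l)\ge\lambda(A)$ for some $l$, by (L2). By (1), the set $X:=C_l\setminus A$ lies in $\mathcal L$. The sets $X_n:=X\cup C_n$ for $n\ge l$ also lie in $\mathcal L$, and they decrease to $X$. By (C4), $X\cup(X_n\setminus X_m)\in\mathcal L$ for all large $n$ and all $m\ge n$. Its intersection with $C_n$ is $C_n\setminus(A\cap C_m)$. $\square$

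Our next result plays the role that envelopes play in [14]. Its proof uses the rank function of a tangle, an idea from [17]. For graphs, a case distinction similar to ours appears in [11].

**Proposition 3.4.** *For every end $x$ there is a partition $\mathcal D_x$ of $E$ into sets from $\mathcal B\setminus x$ such that every set in $\mathcal B\setminus x$ meets only finitely many of them.*

**Proof.** On the ideal $\mathcal I:=\mathcal B\setminus x$ define
$$\rho(A):=\min\{\lambda(A')\mid A\subseteq A'\in\mathcal I\}.$$
This function is monotone and submodular, and $\rho(\emptyset)=0$.

*Case 1: $\rho$ is bounded.* Let $k$ be its maximum, and choose $A_0\in\mathcal I$ with $\lambda(A_0)=\rho(A_0)=k$. Then $C_0:=E\setminus A_0$ is linked to $x$. Put $\mathcal L:=\mathcal L(C_0,x)$.

Given $C_n\in\mathcal L$, let $\mathcal Q_n$ be a maximal family of disjoint non-empty sets $Q\subseteq C_n$ with $C_n\setminus Q\in\mathcal L$. By (L1), $\lambda(C_n\setminus W)\le k$ for every union $W$ of members of $\mathcal Q_n$, so $\mathcal Q_n$ is free. As $x$ is an end, $Z_n:=C_n\setminus\bigcup\mathcal Q_n$ lies in $x$. Pick $e\in Z_n$. Since $\rho((E\setminus Z_n)\cup\{e\})\le k$, there is a set $C_{n+1}\in\mathcal L$ inside $Z_n\setminus\{e\}$.

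Let $D:=\bigcap_nC_n$, which lies in $\mathcal B$ by (L1), and let $A\in\mathcal I$. By Lemma 3.3 there is an $n$ such that $C_n\setminus Q\in\mathcal L$ for $Q=(A\setminus D)\cap C_{n+1}$. The maximality of $\mathcal Q_n$ forces $Q=\emptyset$.

So every $A\in\mathcal I$ avoids one of the non-empty sets $C_n\setminus D$. In particular $E\setminus D\notin\mathcal I$, and hence $D\in\mathcal I$. Let $\mathcal D_x$ consist of the non-empty sets among $D$, $E\setminus C_0$ and the $C_n\setminus C_{n+1}$.

*Case 2: $\rho$ is unbounded.* For finite $F\subseteq E$ let
$$\overline F:=\{e\in E\mid\rho(F\cup\{e\})=\rho(F)\}.$$
By submodularity, $F\subseteq F'$ implies $\overline F\subseteq\overline{F'}$. Every $A\in\mathcal I$ lies inside some $\overline F$: choose a finite $F\subseteq A$ with $\rho(F)$ maximum.

We claim that $\overline F\in\mathcal I$. The family $\mathcal A$ of all $A\in\mathcal I$ with $F\subseteq A$ and $\lambda(A)=\rho(F)$ is closed under finite unions, and its union is $\overline F$. Hence $\lambda(\overline F)\le\rho(F)$. If $Y\in\mathcal I$ is a subset of $\overline F$, then by (L2) some $A\in\mathcal A$ satisfies $\lambda(A\cap Y)\ge\lambda(Y)$, and so
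$$\rho(Y)\le\lambda(A\cup Y)\le\lambda(A)=\rho(F).$$
If $E\setminus\overline F$ were in $\mathcal I$, every $Y\in\mathcal I$ would thus satisfy $\rho(Y)\le\rho(Y\cap\overline F)+\lambda(E\setminus\overline F)\le2\rho(F)$. As $\rho$ is unbounded, the claim follows.

Well-order $E$. For each $e\in E$, let $r(e)$ be the minimum of $\rho(F\cup\{e\})-\rho(F)$ over the finite sets $F$ of predecessors of $e$, and let $F_e$ attain it. By submodularity, every finite set of predecessors that includes $F_e$ attains it too.

Call a finite set $H$ *saturated* if $F_e\subseteq H$ for all $e\in H$. By König's infinity lemma, every finite set lies in a saturated one. Saturated sets are closed under finite unions and intersections, and they satisfy $\rho(H)=\sum_{e\in H}r(e)$. So if $H,H'$ are saturated and $e\in\overline H\cap\overline{H'}$, then
$$\rho\big((H\cap H')\cup\{e\}\big)\le\rho(H)+\rho(H')-\rho(H\cup H')=\rho(H\cap H').$$
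Hence for every $e$ there is a least saturated set $H(e)$ with $e\in\overline{H(e)}$.

Let $\mathcal D_x$ be the partition of $E$ according to the value of $H(e)$. The class with value $H$ is obtained from $\overline H$ by deleting the finitely many sets $\overline{H'}$ with $H'\subsetneq H$ saturated, so it lies in $\mathcal I$. Every $A\in\mathcal I$ lies in $\overline H$ for some saturated $H$, and then meets only classes whose values are subsets of $H$. $\square$

## 4. A special tree of sets of finite order

We shall partition $E$ repeatedly, and transfinitely often, into sets of finite order. To continue at a limit step we need the sets chosen so far to point to a single end, so that Proposition 3.4 can be applied.

Let $R\subseteq\mathcal B$ be a non-empty chain without a smallest member, and let $D=\bigcap R$. We say that $R$ *converges* if for every $A\in\mathcal B$ there is a $C\in R$ such that $A$ does not split $C\setminus D$. The sets in $\mathcal B$ that include some $C\setminus D$ then form a tangle $x_R$.

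Call $C\in\mathcal B$ *tight* if it has no partition into two non-empty sets that both have order at most $\lambda(C)$.

**Lemma 4.1.** *Every chain $R$ of tight sets without a smallest member converges.*

**Proof.** Let $D=\bigcap R$. We begin with two observations about sets $A\in\mathcal B$.

First, if $\lambda(C\cap A)>\lambda(C)$ for arbitrarily small $C\in R$, then $A\cup D\in\mathcal B$. Indeed, these $C$ satisfy $\lambda(C\cup A)<\lambda(A)$, and (L1) applies.

Second, if $D\subseteq A$, then $\lambda(C\cap A)\le\lambda(C)$ for all small enough $C\in R$. Indeed, eventually $\lambda(C\cup A)\ge\lambda(A)$ by (L2).

Now suppose that $A\in\mathcal B$ splits every $C\setminus D$. By tightness, the first observation applies to $A$ or to its complement, say to $A$. Replacing $A$ with $A\cup D$, we may assume that $D\subseteq A$. By the second observation and tightness, the first now applies to $E\setminus A$. So $A':=(E\setminus A)\cup D\in\mathcal B$.

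For small $C$, both $C\cap A$ and $C\cap A'$ have order at most $\lambda(C)$. By (1), so does one of their two differences, $C\setminus A'$ and $C\setminus A$. As both $A$ and $A'$ split $C$, this contradicts the tightness of $C$. $\square$

**Lemma 4.2.** *If $X_0\supsetneq X_1\supsetneq\dots$ is a convergent chain of sets of order at most $k$, then $X=\bigcap_nX_n$ has order less than $k$.*

**Proof.** If not, then $X$ and almost all $X_n$ have order $k$, by (L1) and (L2). By (C4), the sets $X\cup(X_n\setminus X_{n+1})$ have order at most $k$ for all large $n$. They meet pairwise in $X$. By submodularity and (L1), every union of them therefore has order at most $k$. But the union of those with even $n$ splits every $X_m\setminus X$. $\square$

For non-empty $C\in\mathcal B$, let $w(C)$ be the least $j$ such that $C$ is a finite union of sets of order at most $j$. Let $P(C)$ be the set of points of $K$ to which $C$ is linked. This set is closed. We have $w(C)\le\lambda(C)$, and by compactness equality holds if and only if $P(C)\ne\emptyset$.

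A non-empty subset $Q\in\mathcal B$ of $C$ is *loose in $C$* if $\lambda(C\setminus Q)\le\lambda(C)$ and $Q$ lies in no ultrafilter from $P(C)$.

For every $C\in\mathcal B$ with $|C|\ge2$ we now choose a partition $\pi(C)$. Put $k:=\lambda(C)$, and use the first of the following rules that applies.

**(a)** If $w(C)<k$, let $\pi(C)$ be a finite partition into sets of order at most $w(C)$, as provided by Lemma 1.1.

**(b)** If $C$ has a loose subset, take a maximal family of disjoint loose subsets, with union $Y$. Their complements in $C$ lie in $\mathcal L(C,x)$ for any $x\in P(C)$, so the family is an $(E\setminus C,k)$-partition of $Y$. Refine it to a maximal one, whose parts are again loose. Let $\pi(C)$ consist of these parts and, if it is non-empty, the *core* $C\setminus Y$.

**(c)** If $C$ is not tight, let $\pi(C)$ be a maximal $(\emptyset,k)$-partition of $C$ with at least two parts.

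**(d)** If $C$ is tight, let $\pi(C)$ consist of a singleton and its complement in $C$.

In every case $\pi(C)$ has at least two parts, and by Lemma 3.2 it is fine.

**Lemma 4.3.** *Let $C'\in\pi(C)$, where $\pi(C)$ was chosen by* (a), (b) *or* (c). *Then $w(C')\le w(C)$. If equality holds, then $\lambda(C')=w(C')$. If equality holds and the rule was* (b) *or* (c), *then also $P(C')\subseteq P(C)$, and no subset of $C'$ is loose in $C$.*

**Proof.** For (a) this is clear. So let $w(C)=\lambda(C)=k$. Consider $x\in P(C)$, $X\in\mathcal L(C,x)$, and $Y\subseteq C$ of order less than $k$. Both $X\cup Y$ and $X\setminus Y$ lie in $x$, and so have order at least $k$. By (C2) and (1),
$$\lambda(Y\cap X)<k\quad\text{and}\quad\lambda(Y\setminus X)<k.\tag{7}$$

By compactness, a loose set $Q$ is covered by finitely many such sets $Y$. Applying (7) with $X=C\setminus Q$ shows that $w(Q)<k$. We may thus assume that $C'$ is the core in (b) or a part in (c). Then $\lambda(C')\le k$, and no subset of $C'$ is loose in $C$.

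It remains to show that $P(C')\subseteq P(C)$ if $\lambda(C')=k$. For this it suffices that $\lambda(Y\cap C')<k$ for all $Y$ as above. In case (b), apply (7) to the sets $X$ obtained from $C$ by deleting finitely many loose parts, and use (L1). In case (c), $C\setminus C'$ has order at most $k$ but $C'$ is not loose. So $C'$ lies in some $x\in P(C)$, and we apply (7) with $X=C'$. $\square$

**Lemma 4.4.** *Let $C_0,C_1,\dots$ be sets that are not tight, with $C_{n+1}\in\pi(C_n)$ for all $n$. Then this chain converges, and its intersection $D$ has order less than $w(C_0)$.*

**Proof.** By Lemma 4.3 we may delete some initial terms and assume that $w(C_n)=\lambda(C_n)=k$ for all $n$. Then only rules (b) and (c) are used, and whenever (b) is used the next term is the core. The closed sets $P(C_n)$ are non-empty and decreasing, so they have a common point $x$. Also $D\in\mathcal B$ by (L1).

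We show that every $A\in\mathcal B\setminus x$ that avoids $D$ avoids some $C_n$. This gives convergence, and Lemma 4.2 then bounds the order of $D$.

Suppose that $A$ meets every $C_n$. After deleting more initial terms, Lemma 3.3 gives $C_0\setminus(A\cap C_m)\in\mathcal L:=\mathcal L(C_0,x)$ for all $m$. Taking unions in $\mathcal L$, we get
$$C_0\setminus\big((A\cap C_m)\setminus Z\big)\in\mathcal L\qquad\text{for all $m$ and all }Z\in\mathcal L.\tag{8}$$

The set $Q_m:=A\cap(C_m\setminus C_{m+1})$ is non-empty for infinitely many $m\ge1$. Consider any such $m$. By (8) we have $C_0\setminus Q_m\in\mathcal L$. But $Q_m\subseteq C_1$ is not loose in $C_0$, so $Q_m$ lies in some $y_m\in P(C_0)$.

Moreover, $\pi(C_m)$ was chosen by (c). For otherwise $A$ meets some loose part $Q$ of $\pi(C_m)$. Then (8) with $Z=C_m\setminus Q$ gives $C_0\setminus(A\cap Q)\in\mathcal L$. An ultrafilter in $P(C_0)$ containing $A\cap Q$ would lie in $P(C_m)$ and contain $Q$, which is impossible. So $A\cap Q\subseteq C_1$ is loose in $C_0$, a contradiction.

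Choose three such indices $l<m<n$. Applying (1) to $C_0\setminus(Q_l\cup Q_m)$ and $C_0\setminus Q_n$ yields
$$\lambda(Q_l\cup Q_m)+\lambda(Q_n)\le2k.$$
Since $Q_n\in y_n$, we have $\lambda(Q_n)\ge k$, and hence $Q_l\cup Q_m\in\mathcal L(C_0,y_l)$. The set $U:=C_l\setminus C_{l+1}$ is a union of parts of $\pi(C_l)$ and includes $Q_l$, so it too lies in $\mathcal L(C_0,y_l)$. Hence their union $U\cup Q_m$ has order $k$.

Now let $W$ be any union of parts of $\pi(C_l)$ other than $C_{l+1}$. Then
$$\begin{aligned}W\cup Q_m&=(W\cup C_{l+1})\cap(U\cup Q_m)\in\mathcal L(C_0,y_m),\\ W\cup(C_{l+1}\setminus Q_m)&=(W\cup C_{l+1})\cap(C_0\setminus Q_m)\in\mathcal L.\end{aligned}$$
So dividing $C_{l+1}$ into $Q_m$ and $C_{l+1}\setminus Q_m$ gives an $(\emptyset,k)$-partition of $C_l$. This contradicts the maximality of $\pi(C_l)$. $\square$

We now build, level by level, an order tree $\mathcal T$ of non-empty sets from $\mathcal B$, ordered by reverse inclusion. Its root is $E$. The successors of a node $C$ with $|C|\ge2$ are the parts of $\pi(C)$. The *tops* of a ray $R$, the nodes whose set of predecessors is $R$, are defined from $D=\bigcap R$ as follows.

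- If $D\in\mathcal B$ and $D\neq\emptyset$, then $D$ is the only top of $R$.
- If $D\notin\mathcal B$ and $R$ converges to an end $x$, the tops of $R$ are the non-empty sets $Q\cap D$ with $Q\in\mathcal D_x$. These lie in $\mathcal B$, because $Q\notin x$ implies $Q\cap D=Q\cap C$ for some $C\in R$.
- Otherwise $R$ has no tops.

The sets decrease strictly along chains, so the construction terminates. Incomparable nodes are disjoint.

**Lemma 4.5.** *The tree $\mathcal T$ is special. Each of its rays $R$ converges, and $x_R$ is the limit of a sequence in $E$. In particular, $x_R$ is an end.*

**Proof.** If the tight sets are cofinal in $R$, then $R$ converges by Lemma 4.1. Otherwise consider a final segment of $R$ without tight sets. By Lemma 4.4, the intersection of its first $\omega$ terms lies in $\mathcal B$. If the segment is longer than $\omega$, this intersection is its next term, and has a smaller value of $w$ than its first term. This can be repeated only finitely often. So $R$ has a final segment of type $\omega$, and converges by Lemma 4.4.

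Fix $k$. We claim that every chain of type $\omega^i$ of nodes of order at most $k$ has an intersection of order at most $k-i$. For $i=0$ this is trivial. A chain of type $\omega^{i+1}$ consists of $\omega$ consecutive blocks of type $\omega^i$. It converges, being cofinal in a ray. Hence the intersections of its blocks form a strictly decreasing convergent chain, and Lemma 4.2 completes the induction.

The nodes of order at most $k$ thus contain no chain of type $\omega^{k+1}$. Sorting them by the order type of their predecessors of order at most $k$ divides them into countably many antichains. So $\mathcal T$ is special.

Every ray $R$ is therefore countable, and has a cofinal sequence $C_0\supsetneq C_1\supsetneq\dots$. Any elements $e_n\in C_n\setminus\bigcap R$ converge to $x_R$, which is an end by Lemma 3.1. $\square$

**Lemma 4.6.** *For every $y\in K$, the nodes of $\mathcal T$ in $y$ form a down-closed chain $R$, and one of the following holds:*

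(i) *the last element of $R$ is a singleton $\{e\}$, and $y=e$;*

(ii) *$R$ has a last element $C$ with $|C|\ge 2$, the ultrafilter $U=\{\mathcal Q\subseteq\pi(C)\mid\bigcup\mathcal Q\in y\}$ is non-principal, and $y$ consists of the sets in $\mathcal B$ that include the union of some element of $U$;*

(iii) *$R$ is a ray, and $y=x_R$.*

*Consequently, every singleton is a node of $\mathcal T$, and $\mathcal B$ is generated by the nodes $C$ of $\mathcal T$ together with the unions of parts of their partitions $\pi(C)$.*

**Proof.** $R$ is a chain because incomparable nodes are disjoint. If it has a last element $C$ with $|C|\ge2$, then $U$ is non-principal, and (ii) holds because $\pi(C)$ is fine.

Suppose that $R$ is a ray, with intersection $D$, and that there is a set $A\in y\setminus x_R$. Then $A\cap C\subseteq D$ for some $C\in R$. If $D\in\mathcal B$, this gives $D\in y$. If not, note that $y$ contains one of the finitely many $Q\in\mathcal D_{x_R}$ that meet $A$, and hence contains $Q\cap D\supseteq Q\cap A\cap C$. Either way $y$ contains a top of $R$, contrary to the definition of $R$.

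In (ii) and (iii) the ultrafilter $y$ is non-principal, so every singleton is a node. In all cases $y$ is determined by its trace on the stated generators, so these generate $\mathcal B$. $\square$

**Proof of Theorem 4.** By Lemmas 4.5 and 4.6, every tangle satisfies one of the two statements. By Lemma 3.1, it cannot satisfy both. Proposition 2.3 shows that this applies to matroids. $\square$

It remains to turn $\mathcal T$ into a tree whose nodes are the elements of $E$.

**Proposition 4.7.** *There is a special order tree $T$ on $E$ with $\mathcal B(T)=\mathcal B$.*

**Proof.** We recursively choose distinct elements $e_C\in C$, one for each node $C$ with $|C|\ge2$, so that every node contains at most one of the elements chosen for its predecessors.

At $C$, pick $e_C$ from a part of $\pi(C)$ that contains no such earlier element. This is possible as $\pi(C)$ has at least two parts, and it preserves our condition at the successors of $C$. The condition also holds at tops, since two earlier elements in a top would already violate it at some node below. Elements chosen for incomparable nodes are distinct, because those nodes are disjoint.

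Delete the leaves $\{e_C\}$ from $\mathcal T$. The maps $C\mapsto e_C$ and $\{e\}\mapsto e$ define a bijection from the remaining nodes to $E$. This makes $E$ into a special order tree $T$.

The up-closure in $T$ of the image of a node $C$ is $C$ minus at most one element. Up to at most two elements, the sets $\lfloor S\rfloor$ with $S$ a set of successors of $e_C$ are exactly the unions of parts of $\pi(C)$. Both $\mathcal B$ and $\mathcal B(T)$ contain all finite sets, so $\mathcal B(T)=\mathcal B$ by Lemma 4.6. $\square$

## 5. From trees to graphs and matroids

**Lemma 5.1.** *Let $G$ be a graph on an infinite order tree $T$ such that*

(i) *every interval $[s,t]$ of $T$ is connected in $G$;*

(ii) *for every $t\in T$ there is a finite set $X_t$ such that $\lfloor s\rfloor$ is a component of $G-X_t$ for every immediate successor $s$ of $t$.*

*Then $\mathcal B(G)=\mathcal B(T)$.*

**Proof.** By (ii), the generators of $\mathcal B(T)$ lie in $\mathcal B(G)$. Conversely, let $A\in\mathcal B(G)$, and let $X$ be a finite set such that $A$ splits no connected set avoiding $X$. We show that every ultrafilter $y$ of $\mathcal B(T)$ contains a set not split by $A$. By compactness, finitely many of these sets then cover $T$, and hence $A\in\mathcal B(T)$.

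Consider the down-closed chain $R=\{t\mid\lfloor t\rfloor\in y\}$. Suppose first that it has a last element $t$. If $\{t\}\in y$ we are done. Otherwise $y$ contains $\lfloor S\rfloor$, where $S$ is the set of successors $s$ of $t$ with $\lfloor s\rfloor\cap X=\emptyset$. None of these sets $\lfloor s\rfloor$ is split by $A$. So $\lfloor S\rfloor\cap A$ and $\lfloor S\rfloor\setminus A$ lie in $\mathcal B(T)$, and one of them lies in $y$.

If $R$ is a ray, choose $t\in R$ so high that every $v\in X\cap\lfloor t\rfloor$ lies above all of $R$. Deleting the sets $\lfloor v\rfloor$ for these $v$ from $\lfloor t\rfloor$ leaves a set in $y$. It avoids $X$, and it is connected by (i). $\square$

The graph in the next proof is a variant of one constructed by Diestel and Leader [7]; see also [14].

**Proof of Theorem 3.** The implication (i)→(ii) is Proposition 4.7, and (iii)→(i) is Lemma 1.2.

For (ii)→(iii), let $c\colon T\to\mathbb N$ have antichains as its fibres. Join $s<t$ by an edge if $c(s)<c(u)$ for all $u$ with $s<u<t$.

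Given any $s<t$, the element of $[s,t)$ with the least value of $c$ is adjacent to $t$. By induction on $t$, condition (i) of Lemma 5.1 holds. In particular, the graph is connected. Condition (ii) holds with
$$X_t=\{t\}\cup\{s<t\mid c(s)<c(t)\},$$
which is finite because $c$ is injective on chains. Hence $\mathcal B(G)=\mathcal B(T)$. $\square$

**Proof of Theorem 1.** By Proposition 2.3 and Theorem 3, there is a connected graph $G$ on $E$ with $\mathcal B(G)=\mathcal B(M)$. This proves (i).

If $E$ is countable, then $G$ has a normal spanning tree [6, Chapter 8]. With respect to its tree-order, both $G$ and that spanning tree satisfy the conditions of Lemma 5.1, with $X_t$ the down-closure of $t$. So these two graphs have the same algebra, which proves (ii). $\square$

For Theorem 2 we need one more lemma, which is close to the description of $\Theta(G)$ by edge sets in [15].

**Lemma 5.2.** *Let $G=(V,E)$ be an infinite graph, and let $M$ be the finite-cycle matroid of the graph obtained by joining a new vertex to all of $V$. Then $\Theta(M)$ is homeomorphic to $\Theta(G)$.*

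**Proof.** Identify each $v\in V$ with the new edge at $v$, so that $M$ has ground set $V\cup E$. We claim that $A\in\mathcal B(M)$ if and only if there is a finite $X\subseteq V$ such that $A$ splits no pair $\{e,u\}$ in which $u\in V\setminus X$ is an end of $e\in E$.

If $X$ exists, then at most $|X|+1$ vertices of the extended graph are incident with edges both in and outside $A$. Hence $\lambda_M(A)\le|X|$.

If not, choose edges $e_i=u_iv_i$ such that $A$ splits $\{e_i,u_i\}$ and $u_i$ is not an end of an earlier $e_j$. Passing to a subsequence, we may assume that these edges form a matching, or that all the $v_i$ are one vertex $v$. In the first case, the direct sum of the circuits $\{e_i,u_i,v_i\}$ is a restriction of $M$. In the second, the direct sum of the circuits $\{e_i,u_i\}$ is a restriction of $M/v$. As $A$ splits all these circuits, $\lambda_M(A)=\infty$ by (3). This proves the claim.

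So $A\mapsto A\cap V$ is a homomorphism $\mathcal B(M)\to\mathcal B(G)$. It is surjective: if a finite set $X$ covers the cut of $A'\subseteq V$, add to $A'$ all edges with an end in $A'\setminus X$.

If $A\cap V$ is finite, then so is $A$, because every edge in $A\cap E$ has both ends in $X\cup(A\cap V)$ for $X$ as in the claim. The two algebras are therefore isomorphic modulo finite sets. $\square$

**Proof of Theorem 2.** Lemma 5.2 gives (i)→(ii), with a finite-cycle matroid. Proposition 2.3 and Theorem 3 give (ii)→(iii), and Theorem 3 gives (iii)→(i). $\square$

## 6. Outlook

Graphs and matroids have the same tangle spaces, but for the compactifications we have proved only one direction. We do not know whether for every graph $G$ there is a matroid $M$ on $V(G)$ with $\mathcal B(M)=\mathcal B(G)$. The matroid in Lemma 5.2 needs additional elements.

By Example 1.3, connectivity functions that are not steady can have compactifications that no graph or matroid has. Lemmas 3.2 and 4.1, and the second case of Proposition 3.4, do not use (C4). They might serve as a starting point for classifying these compactifications too.

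Finally, the ends of a matroid depend only on $\mathcal B(M)$, so they are invariant under duality. It would be interesting to know how far the infinite circuits of a matroid can be described in terms of these ends, as they can for the topological cycle matroid of a locally finite graph.
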